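\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The Range of Validity of Cyclic Shift Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic shift testing searches $n$ genomic profiles of $m$ markers for recurrent aberrations by rotating each profile at random. For fixed $n$ and a class of Markov chains, Walter, Wright and Nobel proved that the test is consistent for every statistic that is invariant under a common rotation. We obtain this conclusion for every stationary process in which the product of the laws of the past and the future is absolutely continuous with respect to their joint law. For $\beta$-mixing Markov chains this condition is also necessary. We then let $n$ grow. For such chains, on any state space, consistency holds below the threshold $n=(\log m)/L$ and fails completely above it, where $L$ is the Kullback--Leibler divergence of the product law from the joint law. We also determine the error within the transition. The maximum column sum is not subject to the threshold: under polynomial mixing and an exponential moment condition, its Type I error is asymptotically controlled uniformly in $n$. Stationarity and ergodicity alone do not suffice, even for this statistic.
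\end{abstract}

\section{Introduction}

Studies of DNA copy number and methylation record long, serially dependent profiles for many subjects at the same markers. A marker at which several subjects have extreme values may point to a gene involved in disease. To judge whether such a coincidence is due to chance, one needs a null distribution that removes the alignment between subjects and keeps the dependence within each of them. The DiNAMIC procedure of Walter et al.\ (2011) produces one by wrapping each profile around a circle and rotating the circles independently.

The procedure is not exact. Wrapping creates a \emph{cut} in each profile, where its last marker meets its first. In the observed data all $n$ cuts are at one position, while after rotation they are scattered. Walter et al.\ (2015) showed that this difference is asymptotically harmless when $n$ is fixed and the profiles are Markov chains satisfying two conditions on their transitions. They formulate the null hypothesis for all stationary ergodic processes, however, and one of their data sets has $n=192$ and $m=40478$. It is therefore natural to ask which processes and which sample sizes are allowed.

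Related questions have been studied for two data streams. The toroidal shift test of Lotwick and Silverman (1982) can be liberal because of its cuts (Mrkvi\v cka et al.\ 2021). Harris (2020) and Yuan and Shou (2024) avoid wrapping and obtain conservative tests under stationarity alone. Liang et al.\ (2025) prove finite-sample guarantees for time-shift $p$-values of two stationary or $\beta$-mixing series, and Jha (2026) justifies circular shifts for certain asymptotically Gaussian statistics. We know of no earlier result that gives a necessary condition for the theorem of Walter et al.\ (2015), or that allows $n$ to grow in it.

In this paper we replace the hypotheses of that theorem by a single absolute continuity condition, with no Markov or mixing assumption. For Markov chains we show that the condition is necessary, and we locate the sample size at which the theorem breaks down. It is of order $\log m$, far below the sample sizes met in practice. We therefore treat the maximum statistic separately, and show that it remains valid for all $n$.

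Section \ref{sec2} describes the framework and states the principal results. Section \ref{sec3} applies cyclic shift testing to maximum statistics. Sections \ref{sec4} and \ref{sec5} contain the proofs, and Section \ref{sec6} is a brief discussion. Three counterexamples are constructed in the Appendix.

\section{Asymptotic Consistency of Cyclic Shift Permutation}\label{sec2}

\subsection{Data Matrix and Cyclic Shift Testing}

Let $\bX=(X_{ij})$ be an $n\times m$ matrix, $n\ge2$, with entries in a standard Borel space $\cA$. Rows correspond to subjects, and columns are indexed by $\Z_m=\{0,\dots,m-1\}$, with addition modulo $m$. For $\br\in\Z_m^n$ the cyclic shift $\sigma_\br\bX$ has entries $X_{i,j+r_i}$. The shift is \emph{constant} if $r_1=\dots=r_n$. We call a measurable set or statistic \emph{invariant} if it is unchanged by constant shifts.

Throughout, $\bR$ is uniform on $\Z_m^n$ and independent of everything else, and $Q_\bX$ is the conditional law of $\sigma_\bR\bX$ given $\bX$. The cyclic shift $p$-value of a statistic $T$ is
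\[
p=Q_\bX\{T\ge T(\bX)\}.
\]
In practice $p$ is estimated from $N$ random shifts. The estimate falls below $p-\varepsilon$ with probability at most $e^{-2N\varepsilon^2}$, so we study $p$ itself.

\subsection{Testing Framework}

Under the null hypothesis the rows are independent, and row $i$ consists of coordinates $0,\dots,m-1$ of a stationary process with law $\mu_i$ on $\cA^\Z$. Let $P$ be the law of $\bX$, and let $P_\bX$ be its conditional law given the set of cyclic shifts of $\bX$. Our measure of error is
\[
\delta_{n,m}=\E\sup_{A\text{ invariant}}|P_\bX(A)-Q_\bX(A)|.
\]
The conclusion of Theorem 1 of Walter et al.\ (2015) is that
\[
\sup_B|P_\bX(T_m\in B)-Q_\bX(T_m\in B)|\to0\quad\text{in probability}
\]
for every sequence of invariant statistics $T_m$. By Lemma \ref{lem:tv} below, this holds if and only if $\delta_{n,m}\to0$. The same lemma shows that $\P(p\le\alpha)\le\alpha+\delta_{n,m}$ for every invariant statistic. If instead $\delta_{n,m}\to1$, there are invariant statistics whose null $p$-values tend to zero in probability.

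\medskip\noindent
{\bf Definition:} Let $(\xi_t)_{t\in\Z}$ be stationary with law $\mu$. Its \emph{cut law} $\lambda$ is the law under which the past $(\xi_t)_{t<0}$ and the future $(\xi_t)_{t\ge0}$ are independent and have the same distributions as under $\mu$. Put
\[
L=D(\lambda\,\|\,\mu)\in[0,\infty],
\]
where $D$ is the Kullback--Leibler divergence.

\medskip
The number $L$ is the \emph{lautum information} between past and future (Palomar and Verd\'u 2008), that is, their mutual information with the two measures interchanged. It vanishes only for i.i.d.\ sequences. We need three further quantities.
\begin{itemize}
\item If $\lambda\ll\mu$, put $\rho=d\lambda/d\mu$. Let $\ell,\ell_1,\ell_2,\dots$ be i.i.d.\ with the distribution of $\log\rho$ under $\lambda$, and let $S_n=\ell_1+\dots+\ell_n$. Then $\E\ell=L$.
\item If $L<\infty$, put $\kappa(d)=L-L_d$, where $L_d$ is the divergence of $\lambda$ from $\mu$ on the coordinates $t<d$. This measures the memory of the process beyond $d$ steps.
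\item The mixing coefficient $\beta(g)$ is the total variation distance between $\lambda$ and $\mu$ on the coordinates outside $[0,g)$. The process is \emph{$\beta$-mixing} if $\beta(g)\to0$. Stationary irreducible aperiodic chains on a countable space are $\beta$-mixing.
\end{itemize}

Suppose that the process is a Markov chain of order $d$. Given the window $(\xi_{-d},\dots,\xi_{d-1})$, the remaining coordinates have the same conditional law under $\lambda$ and $\mu$. Hence $\lambda\ll\mu$ if and only if this holds on the window. In that case $\rho$ is a function of the window, and $\kappa(d)=0$ when $L<\infty$. For a first-order chain on a countable space, with one- and two-dimensional marginals $p_1$ and $p_2$,
\begin{equation}\label{markov}
\rho=\frac{p_1(\xi_{-1})\,p_1(\xi_0)}{p_2(\xi_{-1},\xi_0)},\qquad
L=\sum_{u,v}p_1(u)p_1(v)\log\frac{p_1(u)p_1(v)}{p_2(u,v)}.
\end{equation}

\subsection{Principal Results}

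All limits are taken as $m\to\infty$ unless stated otherwise.

\begin{theorem}\label{thm1}
Let $n\ge2$ be fixed.
\begin{enumerate}
\item[(a)] If the cut law of each row satisfies $\lambda_i\ll\mu_i$, then $\delta_{n,m}\to0$.
\item[(b)] If the rows are copies of a $\beta$-mixing Markov chain of finite order, then $\delta_{n,m}\to0$ if and only if $\lambda\ll\mu$.
\end{enumerate}
\end{theorem}

Walter et al.\ (2015) assume an ergodic Markov chain on a countable space, with transition probabilities bounded away from one and with the ratio in \eqref{markov} finite. They also indicate extensions to higher orders, unequal rows and continuous states. Finiteness of the ratio is exactly the condition $\lambda\ll\mu$. Theorem \ref{thm1} shows that it is necessary for their chains, and that the other assumptions can be dropped.

The condition passes to coordinatewise functions of a process, so part (a) covers hidden Markov models whose hidden chain has positive transition probabilities. It also covers Gaussian processes with finite mutual information between past and future, since two Gaussian measures are either equivalent or singular. These include ARMA processes without unit roots (see Li 2006).

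\begin{theorem}\label{thm2}
Let the rows be copies of a $\beta$-mixing stationary process with $0<L\le\infty$, and let $n=n(m)$.
\begin{enumerate}
\item[(a)] If $\liminf n/\log m>1/L$, then $\delta_{n,m}\to1$.
\item[(b)] If $L<\infty$, $\kappa(d)\log d\to0$ as $d\to\infty$, and $\limsup n/\log m<1/L$, then $\delta_{n,m}\to0$.
\end{enumerate}
\end{theorem}

The $\beta$-mixing assumption holds automatically when $L<\infty$ (Lemma \ref{lem:erg}). The condition on $\kappa$ holds automatically for Markov chains of finite order. For general processes it cannot be dropped (Proposition \ref{prop}). For Markov chains we can also describe the transition itself.

\begin{theorem}\label{thm3}
Let the rows be copies of a stationary Markov chain of finite order, with $L<\infty$ and $\ell$ not almost surely constant. Then
\[
\sup_{n\ge2}\,\bigl|\delta_{n,m}-\P(S_n>\log m)\bigr|\to0.
\]
\end{theorem}

On a countable state space $\mu\ll\lambda$ on every finite window, so $\ell$ is constant only if the chain is i.i.d. If $\ell$ has finite variance $v^2$, Theorem \ref{thm3} and the central limit theorem show that $\delta_{n,m}$ converges to the standard normal distribution function at $z$ when
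\[
n=\frac{\log m}{L}+(z+o(1))\,v\sqrt{\frac{\log m}{L^3}}.
\]
Corollary \ref{cor} gives an explicit bound for all $n$ and $m$. For a finite first-order chain with positive transitions it yields $\delta_{n,m}\le2n(\max\rho)^{n/2}m^{-1/2}$.

\subsection{Illustration of the Threshold}

For a Gaussian AR(1) process with correlation $\phi$,
\[
L=\frac{\phi^2}{1-\phi^2}+\frac12\log(1-\phi^2).
\]
The AR(1) simulations of Walter et al.\ (2015, arXiv version) use $\phi=0.9$ and $n=2$. Here $L\approx3.43$, and $(\log m)/L$ is about $3.1$ at $m=40478$ and about $3.8$ at $m=500000$. Although the threshold is asymptotic, these values suggest that no guarantee covering all invariant statistics can apply to hundreds of strongly correlated profiles.

\section{Application to Maximum Statistics}\label{sec3}

Genomic applications use statistics of the form
\begin{equation}\label{max}
T(\bX)=\max_j h(X_{1j},\dots,X_{nj}),
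\end{equation}
where the local statistic $h$ is usually the sum. For these the threshold is no obstacle. In the next theorem the rows may have different laws, with mixing coefficients $\beta_i$, and no absolute continuity is assumed.

\begin{theorem}\label{thm4}
Let $T$ be given by \eqref{max}.
\begin{enumerate}
\item[(a)] For every measurable real-valued $h$, all $n$ and $m$, every integer $g\ge1$ and every $\alpha\in[0,1]$,
\[
\P(p\le\alpha)\le\alpha+5\Bigl(\frac{ng}{m}+\sum_{i=1}^n\beta_i(g)\Bigr)^{1/2}.
\]
\item[(b)] Let the entries be real and let $h$ be the sum. Suppose there are constants $K\ge1$ and $c>0$ such that, for all $i$ and all $g\ge1$,
\[
\E\, e^{|X_{i0}-\E X_{i0}|/K}\le2,\qquad \operatorname{Var}X_{i0}\ge1/K,\qquad \beta_i(g)\le Kg^{-c}.
\]
Then $\P(p\le\alpha)\le\alpha+\varepsilon_m$ for all $n$ and all $\alpha$, where $\varepsilon_m\to0$ depends only on $m$, $K$ and $c$.
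\end{enumerate}
\end{theorem}

For fixed $n$, part (a) gives asymptotic control of the Type I error for all $\beta$-mixing rows. It allows $n=o(m/\log m)$ under uniform geometric mixing, and $n=o(m)$ under dependence of bounded range. The closest earlier bound is Theorem 2 of Liang et al.\ (2025). It has a similar form, but concerns Bonferroni-corrected local $p$-values for two streams.

The following proposition marks the limits of these results. In each part the rows are independent copies of one stationary process.

\begin{proposition}\label{prop}\leavevmode
\begin{enumerate}
\item[(a)] There is a bounded ergodic process for which, with $n=2$ and $T$ the maximum column sum, $p\to0$ in probability along a subsequence of values of $m$.
\item[(b)] Let $n(m)\to\infty$, and let $w(d)>0$ decrease to zero with $n(3d)w(d)\to\infty$. There is a process with $0<L<\infty$ and $\kappa(d)\le2w(d)$ for which $\limsup\delta_{n(m),m}=1$.
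\item[(c)] There are a process with $\beta(1)=0$ and local statistics $h$ with the following property. For every $a>0$, if $n=\lceil am\rceil$, then $\limsup\P(p\le\alpha)>\alpha$ for some $\alpha\in(0,1)$.
\end{enumerate}
\end{proposition}

By (a), the procedure is not valid on the full stationary ergodic null hypothesis. By (b), no growth of $n$ is possible in Theorem \ref{thm1}(a) without a further assumption. Moreover, the condition on $\kappa$ in Theorem \ref{thm2}(b) cannot be relaxed to $\kappa(d)\log d=O(\omega(d))$ for any prescribed $\omega(d)\to\infty$. By (c), the range $n=o(m)$ in Theorem \ref{thm4}(a) cannot be enlarged for general $h$.

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec4}

Write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$, and let $\avg$ denote a uniform average. Let $Q$ be the law of $\sigma_\bR\bX$, and let $\bar P$ be the law of $\bX$ after a uniformly chosen constant shift. Note that $\bar P=P$ on invariant sets.

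\begin{lemma}\label{lem:tv}
We have $\delta_{n,m}=\|\bar P-Q\|$, and the supremum defining $\delta_{n,m}$ is attained by a nonrandom invariant set. Deleting a row does not increase $\delta_{n,m}$. For every invariant $T$, $\P(p\le\alpha)\le\alpha+\delta_{n,m}$. If $\delta_{n,m}\to1$, then $p\to0$ in probability for suitable invariant statistics.
\end{lemma}

\begin{proof}
Since $P\le m^nQ$, the density $f=dP/dQ$ exists. The measure $Q$ is preserved by every $\sigma_\br$, and $P=Q$ on the sets preserved by every $\sigma_\br$. Hence, almost surely,
\[
\avg_\br f(\sigma_\br\bX)=1,\qquad P_\bX(A)=\avg_\br\,(f1_A)(\sigma_\br\bX).
\]
If $A$ is invariant, we may replace $f$ by its average $\bar f$ over constant shifts, and $\bar f=d\bar P/dQ$. Thus
\[
P_\bX(A)-Q_\bX(A)=\avg_\br\,\bigl((\bar f-1)1_A\bigr)(\sigma_\br\bX).
\]
The absolute value is largest for $A^*=\{\bar f>1\}$. The maximum is unchanged by every shift of $\bX$, so its mean may be computed under $Q$. This gives $\E_Q(\bar f-1)_+=\|\bar P-Q\|$.

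Deleting a row maps $\bar P$ and $Q$ to their analogues for the remaining rows, and so does not increase their distance. The event $\{p\le\alpha\}$ is invariant and has $Q$-probability at most $\alpha$, because a randomization test is exact under an invariant law. Finally, $P(A^*)\ge\delta_{n,m}$ and $Q(A^*)\le1-\delta_{n,m}$. For $T=1_{A^*}$ the $p$-value on $A^*$ is $Q_\bX(A^*)$, whose mean is $Q(A^*)$.
\end{proof}

The main step is to compare both $\bar P$ and $Q$ with a third law, in which each row is cut twice. Let $\theta$ be the left shift on $\cA^\Z$, and let $\lambda_{i,u}$ be the cut law of $\mu_i$ with the cut moved from $0$ to $u$. If $\lambda_i\ll\mu_i$ with density $\rho_i$, then $\lambda_{i,u}$ has density $\rho_i\circ\theta^u$. Define
\[
\Delta(b)=\Bigl\|\avg_{0\le u<b}\bigotimes_i\lambda_{i,u}-\bigotimes_i\mu_i\Bigr\|,\qquad
\Delta'(b)=\Bigl\|\bigotimes_i\avg_{0\le u<b}\lambda_{i,u}-\bigotimes_i\mu_i\Bigr\|.
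\]
These measure the visibility of one common random cut, and of separate random cuts. Let $\Delta_i(b)$ denote either quantity for row $i$ alone, so that $\Delta'(b)\le\sum_i\Delta_i(b)$.

\begin{lemma}\label{lem:two}
For arbitrary independent stationary rows,
\[
\delta_{n,m}\le\Delta'(m)+\max\sum_{j=1}^J\frac{b_j}{m}\,\Delta(b_j),
\]
where the maximum is over $J\le n$ and positive integers $b_1,\dots,b_J$ with sum $m$.
\end{lemma}

\begin{proof}
For $s\in\Z_m$, let $\Phi_s:\cA^\Z\to\cA^{\Z_m}$ place coordinates $0,\dots,m-1$ at positions $s,\dots,s+m-1$, and put $\mu_i^s=\Phi_s\mu_i$. For $s\ne k$, let $\mu_i^{s,k}$ be the law that fills the arcs $[s,k)$ and $[k,s)$ with independent stationary segments. Put $\mu_i^{s,s}=\mu_i^s$. Then
\begin{equation}\label{twocut}
\mu_i^{s,k}=\mu_i^{k,s},\qquad \Phi_s\lambda_{i,u}=\mu_i^{s,s+u}\quad(0\le u<m).
\end{equation}
We have
\[
\bar P=\avg_k\bigotimes_i\mu_i^k,\qquad Q=\avg_\br\bigotimes_i\mu_i^{r_i},
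\qquad\text{and we define}\quad M=\avg_{k,\br}\bigotimes_i\mu_i^{k,r_i}.
\]
Fix $k$ and apply $\Phi_k$ to each row. By \eqref{twocut}, the two measures in the definition of $\Delta'(m)$ are mapped to $\avg_\br\bigotimes_i\mu_i^{k,r_i}$ and $\bigotimes_i\mu_i^k$. Averaging over $k$ gives $\|\bar P-M\|\le\Delta'(m)$.

Now fix $\br$. As in Lemma 4 of Walter et al.\ (2015, arXiv version), we split the circle at the breakpoints. The distinct values of the $r_i$ divide $\Z_m$ into at most $n$ arcs. Let $[a,a+b)$ be one of them, and let $c_i\in\{0,\dots,m-1\}$ be congruent to $a-r_i$. Then $c_i+b\le m$, so \eqref{twocut} gives
\[
\mu_i^{a+u,r_i}=\Phi_{r_i}\lambda_{i,c_i+u}\qquad(0\le u<b).
\]
Translating row $i$ by $c_i$ preserves $\mu_i$ and carries $\lambda_{i,u}$ to $\lambda_{i,c_i+u}$. Therefore
\[
\Bigl\|\avg_{k\in[a,a+b)}\bigotimes_i\mu_i^{k,r_i}-\bigotimes_i\mu_i^{r_i}\Bigr\|\le\Delta(b).
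\]
Averaging over the arcs with weights $b/m$, and then over $\br$, bounds $\|M-Q\|$ by the second term in the statement.
\end{proof}

\begin{lemma}\label{lem:erg}
For every stationary row, $\beta_i(g)\le\Delta_i(g+1)$. If $n$ is fixed and $\lambda_i\ll\mu_i$ for all $i$, then $\Delta(b)\to0$ and $\Delta_i(b)\to0$ as $b\to\infty$. In particular, each row is then $\beta$-mixing.
\end{lemma}

\begin{proof}
For $0\le u\le g$, the laws $\lambda_{i,u}$ and $\lambda_i$ agree on the coordinates outside $[0,g)$. This proves the first claim.

The process of columns has law $\mu^*=\bigotimes_i\mu_i$ and cut law $\lambda^*=\bigotimes_i\lambda_i\ll\mu^*$. We show that it is ergodic. Let $A$ be a $\theta$-invariant set. It can be approximated by cylinder sets, and these can be translated into the past or into the future without changing the error. So $A$ agrees $\mu^*$-almost everywhere with an event $A^-$ of the past and with an event $A^+$ of the future. Then $\mu^*(A^-\setminus A^+)=0$, and hence
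\[
0=\lambda^*(A^-\setminus A^+)=\mu^*(A)\,(1-\mu^*(A)).
\]
With $\rho^*=d\lambda^*/d\mu^*$, the $L^1$ ergodic theorem now gives
\[
\Delta(b)=\tfrac12\,\E_{\mu^*}\Bigl|\avg_{0\le u<b}\rho^*\circ\theta^u-1\Bigr|\to0.
\]
The same argument applies to a single row.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
For every $b$, Lemma \ref{lem:two} gives
\[
\delta_{n,m}\le\sum_i\Delta_i(m)+\frac{nb}{m}+\sup_{b'\ge b}\Delta(b').
\]
Let $m\to\infty$ and then $b\to\infty$. Part (a) follows from Lemma \ref{lem:erg}.

For the converse in (b), let the chain have order $d$ and suppose that $\lambda\not\ll\mu$. There is a set $H\subseteq\cA^{2d}$ such that the window $(\xi_{-d},\dots,\xi_{d-1})$ lies in $H$ with probability zero under $\mu$ and with probability $q>0$ under $\lambda$. For $k\in\Z_m$ write
\[
W_{ik}=(X_{i,k-d},\dots,X_{i,k+d-1}),
\]
with indices modulo $m$. Under $P$, the two halves of $W_{i0}$ are separated by $m-2d$ coordinates. Thus
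\begin{equation}\label{wrap}
\text{the law of $W_{i0}$ is within $\beta(m-2d)$ of the law of the window under $\lambda$.}
\end{equation}
Let $A$ be the invariant event that $W_{1k}\in H$ and $W_{2k}\in H$ for some $k$. By \eqref{wrap}, $\liminf P(A)\ge q^2$. Under $Q$, a window in $H$ must almost surely straddle the cut of its row. So $A$ forces two independent uniform cuts to be at cyclic distance less than $2d$, and $Q(A)\le4d/m$. Hence $\liminf\delta_{n,m}\ge q^2$.
\end{proof}

For the rest of this section the rows have a common law. The next lemma uses a truncated second moment, as in soft covering arguments in information theory (Han and Verd\'u 1993; Cuff 2013). A martingale property of the cut densities takes the place of independence.

\begin{lemma}\label{lem:mart}
If $L<\infty$, then for all integers $n,b,d\ge1$ and all real $t$,
\begin{align*}
\Delta(b)&\le\P(S_n>t)+\sqrt{n\kappa(d)/2}+\sqrt{de^t/b},\\
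\Delta'(b)&\le n\,\P(\ell>t)+\sqrt{n\kappa(d)/2}+n\sqrt{de^t/b}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho_d=\E_\mu[\rho\mid\xi_s,\ s<d]$. The chain rule gives $D(\lambda\,\|\,\rho_d\mu)=\kappa(d)$. By Pinsker's inequality and the joint convexity and additivity of $D$, replacing $\lambda$ by $\rho_d\mu$ changes each of $\Delta(b)$ and $\Delta'(b)$ by at most $\sqrt{n\kappa(d)/2}$.

Let $\xi^1,\dots,\xi^n$ be independent with law $\mu$, let $\mathcal G_u$ be generated by their coordinates before $u$, and put $Z_u=\prod_i\rho_d(\theta^u\xi^i)$. After the replacement, $\Delta(b)$ becomes $\frac12\E|\avg_{0\le u<b}Z_u-1|$. The variable $Z_u$ is $\mathcal G_{u+d}$-measurable. Since $\lambda$ and $\mu$ agree on the past,
\[
\E[Z_u\mid\mathcal G_u]=1.
\]
Put $Y_u=Z_u\wedge e^t-\E[Z_u\wedge e^t\mid\mathcal G_u]$. Then $\E Y_uY_{u'}=0$ when $|u-u'|\ge d$, and $\E Y_u^2\le e^t\,\E Z_u=e^t$. It follows that
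\[
\E\Bigl|\avg_{0\le u<b}Y_u\Bigr|\le\sqrt{2de^t/b}.
\]
Moreover, $Z_0$ is a conditional expectation of $\prod_i\rho(\xi^i)$. Jensen's inequality and a change of measure give
\[
\E|Z_u-1-Y_u|\le2\,\E(Z_0-e^t)_+\le2\,\E\Bigl(\prod_i\rho(\xi^i)-e^t\Bigr)_+\le2\,\P(S_n>t).
\]
This proves the first bound. After the replacement, $\Delta'(b)$ is at most $n$ times the corresponding quantity for one row. The calculation with $n=1$ therefore proves the second bound.
\end{proof}

Since $\sum_j\sqrt{b_j}\le\sqrt{nm}$ in Lemma \ref{lem:two}, we obtain the following.

\begin{corollary}\label{cor}
If $L<\infty$, then for all $n,m,d$ and $t$,
\[
\delta_{n,m}\le\P(S_n>t)+n\,\P(\ell>t)+\sqrt{2n\kappa(d)}+2n\sqrt{de^t/m}.
\]
\end{corollary}

A lower bound comes from scanning the circle for a common cut.

\begin{lemma}\label{lem:scan}
Let $2d\le m$, and let $\psi:\cA^{2d}\to[0,m/(2dn)]$ satisfy $\E_\mu\psi(\xi_{-d},\dots,\xi_{d-1})\le1$. Then, for every $t$,
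\[
\delta_{n,m}\ge\P\Bigl(\prod_i\psi(W_{i0})>e^t\Bigr)-me^{1-t}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the invariant event that $\prod_i\psi(W_{ik})>e^t$ for some $k$. Its $P$-probability is at least the first term on the right. Under $Q$ the rows are independent. Each $W_{ik}$ is a stationary segment unless it straddles the cut of row $i$, which has probability less than $2d/m$. Hence $\E_Q\psi(W_{ik})\le1+1/n$. Markov's inequality and a union bound give $Q(A)\le me^{1-t}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
(a) Choose $0<L'<L''<L$ with $n\ge(\log m)/L'$ for large $m$. By monotonicity in $n$ we may take $n=\lceil(\log m)/L'\rceil$. The divergence $L$ is the supremum of the divergences on finite windows. So the Donsker--Varadhan variational formula provides $d$ and a function $\psi$ of the window, bounded away from $0$ and $\infty$, with $\E_\mu\psi=1$ and $\E_\lambda\log\psi>L''$. Statement \eqref{wrap} holds for any stationary process, and shows that $\E\log\psi(W_{i0})>L''$ for large $m$. Apply Lemma \ref{lem:scan} with $t=n(L'+L'')/2$. The first term tends to one by Chebyshev's inequality, and the second tends to zero.

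(b) By monotonicity we may take $n=\lfloor(1-\varepsilon)(\log m)/L\rfloor$ for some $\varepsilon\in(0,1)$. Apply Corollary \ref{cor} with $t=(1-\varepsilon/2)\log m$ and $d=\lceil m^{\varepsilon/4}\rceil$. The first term tends to zero by the law of large numbers, the second because $\ell$ is integrable, and the third by the condition on $\kappa$. The last is $O(m^{-\varepsilon/8}\log m)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Let $d$ be the order of the chain, so that $\kappa(d)=0$. As $\ell$ is not constant, $L>0$. By Theorem \ref{thm2}, monotonicity and the strong law of large numbers, both $\delta_{n,m}$ and $\P(S_n>\log m)$ tend to $0$ uniformly for $n\le(\log m)/(2L)$, and to $1$ uniformly for $n\ge2(\log m)/L$.

Suppose that $n$ lies between these values, and put $t_\pm=\log m\pm3\log n$. Corollary \ref{cor} gives
\[
\delta_{n,m}\le\P(S_n>t_-)+n\,\P(\ell>t_-)+2\sqrt{d/n}.
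\]
Lemma \ref{lem:scan} with $\psi=\rho\wedge\{m/(2dn)\}$, together with \eqref{wrap}, gives
\[
\delta_{n,m}\ge\P(S_n>t_+)-n\,\P\Bigl(\ell>\log\frac{m}{2dn}\Bigr)-n\beta(m-2d)-\frac{e}{n^3}.
\]
By Lemma \ref{lem:erg} and the one-row case of Lemma \ref{lem:mart},
\[
\beta(m-2d)\le\P(\ell>\tfrac12\log m)+O(m^{-1/4}).
\]
Integrability gives $\P(\ell>x)=o(1/x)$ as $x\to\infty$, so all the error terms tend to zero uniformly. Finally, we use the concentration inequality for sums of nondegenerate i.i.d.\ variables (Petrov 1995, Chapter 2). It states that $S_n$ falls in any given interval of length $a$ with probability at most $C(1+a)/\sqrt n$, where $C$ depends only on the law of $\ell$. Thus $\P(t_-<S_n\le t_+)=O(n^{-1/2}\log n)$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec5}

\subsection{Arbitrary Local Statistics}

We couple $\bX$ with a matrix whose law is preserved by all shifts, using blocking and coupling in the manner of Berbee (1979). Put $\eta=ng/m+\sum_i\beta_i(g)$. We may assume that $\eta\le1/25$, as the bound is otherwise trivial.

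Let $U_1,\dots,U_n$ be independent and uniform on $\Z_m$. Given them, define independent rows of a matrix $\bY$ as follows. Row $i$ carries a blank symbol on the arc $[U_i,U_i+g)$. On the rest of the circle it carries a stationary segment with law $\mu_i$, starting at $U_i+g$. Set $h=-\infty$ on columns containing a blank. The law of $\bY$ is preserved by every $\sigma_\br$, so its $p$-value $\tilde p$ satisfies $\P(\tilde p\le x)\le x$ for all $x\ge0$.

Let $I_i=[0,g)\cup[U_i,U_i+g)$, and condition on the $U_i$. The complement of $I_i$ is a single arc, or two arcs. In the first case, row $i$ of either matrix is a stationary segment on this arc. In the second case, row $i$ of either matrix consists of two segments of the stationary process separated by $g$ coordinates. Their joint law is then within $\beta_i(g)$ of that of independent segments. We can therefore couple $\bX$ and $\bY$ so that $\bX$ is independent of the $U_i$ and the event
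\[
E_1=\{X_{ij}=Y_{ij}\text{ for all $i$ and all }j\notin I_i\}
\]
has probability at least $1-2\sum_i\beta_i(g)$.

Let $j^*$ be the last column of $\bX$ attaining the maximum, and let $E_2=\{j^*\notin\bigcup_iI_i\}$. By independence, $j^*$ lies in one of the arcs $[U_i,U_i+g)$ with probability at most $ng/m$. To bound $\P(j^*<g)$, put $J=\lceil\eta^{-1/2}\rceil$ and note that $(2J-1)g\le m$. The blocks of columns $[2kg,2kg+g)$, $0\le k<J$, are within total variation distance $(J-1)\sum_i\beta_i(g)$ of i.i.d.\ blocks. If $j^*<g$, the first block has a strictly larger maximum than all the others. Hence
\[
\P(j^*<g)\le\frac1J+(J-1)\sum_i\beta_i(g)\le2\sqrt\eta,
\]
and $E_1\cap E_2$ fails with probability at most $2\eta+2\sqrt\eta$.

Call $\br$ \emph{bad} if the first maximizing column of $\sigma_\br\bY$ contains an entry whose position in $\bY$ lies in $[0,g)$. Let $V$ be the fraction of bad shifts. Because the law of $\bY$ is preserved by all shifts, $\sigma_\bR\bY$ is independent of $\bR$. If its first maximizing column is $j$, the original positions $j+R_i$ are therefore uniform. Thus $\E V\le ng/m\le\eta$.

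On $E_1\cap E_2$ we have $T(\bY)\ge T(\bX)>-\infty$. Suppose that $\br$ is not bad and $T(\sigma_\br\bY)\ge T(\bY)$. The first maximizing column of $\sigma_\br\bY$ then has no blanks and no entries from $[0,g)$, so it is also a column of $\sigma_\br\bX$. It follows that $T(\sigma_\br\bX)\ge T(\bX)$. Hence $p\ge\tilde p-V$ on $E_1\cap E_2$, and
\[
\P(p\le\alpha)\le\P(\tilde p\le\alpha+\sqrt\eta)+\P(V>\sqrt\eta)+2\eta+2\sqrt\eta\le\alpha+5\sqrt\eta.
\]
This proves part (a). \qed

\subsection{Column Sums}

We may assume that $c\le1$. We may also center the rows, since this does not change $p$. If $n\le m^{c/4}$, the result follows from part (a) with $g=\lceil\sqrt m\,\rceil$. Assume from now on that $n>m^{c/4}$. Constants $C$ depend only on $K$ and $c$, and all estimates are uniform in $n$ and in the laws of the rows.

We use three results of Chernozhukov, Chetverikov and Kato on maxima of $q$-dimensional vectors, $q\ge3$. Distances between distributions in (G1) and (G2) are Kolmogorov distances.
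\begin{itemize}
\item[(G1)] (2017, Proposition 2.1.) Let $V_1,\dots,V_n$, $n\ge4$, be independent and centered. Suppose that $\E e^{|V_{ij}|/B}\le2$ with $B\ge1$, and that $n^{-1}\sum_i\E V_{ij}^2\ge v>0$ for each $j$. Then the maximum coordinate of $n^{-1/2}\sum_iV_i$ is within $C_vB\,(n^{-1}\log^7(qn))^{1/6}$ of the maximum of a centered Gaussian vector with the same covariance.
\item[(G2)] (2015, Theorem 2.) If the covariance matrices of two centered Gaussian vectors differ entrywise by at most $\varepsilon$, their maxima are within $C'\varepsilon^{1/3}(1\vee\log(q/\varepsilon))^{2/3}$. The constant depends only on positive upper and lower bounds for the variances of one of the vectors.
\item[(G3)] (2015, Theorem 3.) The maximum of a centered Gaussian vector with common variance $s^2$ falls in an interval of length $2\varepsilon$ with probability at most $4\varepsilon(1+\sqrt{2\log q})/s$.
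\end{itemize}

Let $\gamma(k)$ be the lag-$k$ autocovariance averaged over the rows. Then $s^2=\gamma(0)\in[1/K,2K^2]$. The inequality of Davydov (1968) bounds the lag-$k$ covariance of row $i$, for $k\ge1$, by an absolute constant times $\beta_i(k-1)^{1/2}(\E X_{i0}^4)^{1/2}$. Hence
\begin{equation}\label{cov}
|\gamma(k)|\le C(1+k)^{-c/2}.
\end{equation}
Let $(Z_j)_{0\le j<m}$ be centered Gaussian with covariances $\gamma(|j-j'|)$. Put $g=\lceil m^{1/4}\rceil$, and let $F$ be the distribution function of $\max_{j<m-g}Z_j$, which is continuous. Write $T'=T/\sqrt n$.

\medskip\noindent
\emph{The observed statistic.} Put $u=s\sqrt{\log m}$. By a union bound, the last $g$ of the $Z_j$ are all at most $u$, except with probability at most $gm^{-1/2}\to0$. Among the others, consider those whose indices are multiples of $g$. For large $m$ there are at least $m^{3/4}/3$ of them, and their covariances are at most $Cg^{-c/2}$ in absolute value. Each exceeds $u$ with probability $m^{-1/2+o(1)}$. Comparing them with independent variables by (G2) shows that $F(u)\to0$. Thus, with probability tending to one, omitting the last $g$ coordinates does not change the Gaussian maximum. By (G1),
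\begin{equation}\label{obs}
\sup_t|\P(T'(\bX)\le t)-F(t)|\to0.
\end{equation}

\noindent
\emph{The shifted statistic.} Put $\bar X_i=\avg_jX_{ij}$ and $\hat\gamma(k)=\avg_{i,j}X_{ij}X_{i,j+k}$, with column indices modulo $m$. Given $\bX$, the vectors $V_i=(X_{i,j+R_i}-\bar X_i)_{j<m-g}$ are independent and centered. Their average covariance at lag $k$ is $\hat\gamma(k)-\avg_i\bar X_i^2$. We have
\[
\E\hat\gamma(k)=\Bigl(1-\frac km\Bigr)\gamma(k)+\frac km\,\gamma(m-k).
\]
By \eqref{cov}, this is within $Cg^{-c/2}$ of $\gamma(k)$ for $0\le k<m-g$. Each $\hat\gamma(k)$ is an average of $n$ independent variables, and their moments of any fixed order are uniformly bounded. The Marcinkiewicz--Zygmund inequality therefore gives, for each integer $\nu\ge1$,
\[
\P\Bigl(\max_k|\hat\gamma(k)-\E\hat\gamma(k)|>n^{-1/4}\Bigr)\le C_\nu\,m\,n^{-\nu/2}.
\]
This tends to zero if $\nu>8/c$. Also, by \eqref{cov},
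\[
\E\avg_i\bar X_i^2=\E\Bigl(n^{-1/2}\sum_i\bar X_i\Bigr)^2\le Cm^{-c/2}.
\]
Consequently the following hold with probability tending to one:
\begin{itemize}
\item the average conditional covariance matrix of the $V_i$ is entrywise within $Cm^{-c/16}$ of that of $(Z_j)_{j<m-g}$;
\item $|n^{-1/2}\sum_i\bar X_i|\le m^{-c/8}$;
\item $\max_{i,j}|X_{ij}|\le3K\log(mn)$, by the exponential moment condition and a union bound.
\end{itemize}
On this event apply (G1) conditionally on $\bX$, with $B=C\log(mn)$. Then apply (G2), and use (G3) to absorb the common mean $n^{-1/2}\sum_i\bar X_i$. The conditional distribution function of the maximum of the first $m-g$ normalized column sums of $\sigma_\bR\bX$ is thus uniformly within $o(1)$ of $F$. Adding the remaining columns can only increase the maximum. Hence $Q_\bX(T'\ge t)\ge1-F(t)-o(1)$ simultaneously for all $t$, and in particular
\[
p\ge1-F(T'(\bX))-o(1)
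\]
with probability tending to one. By \eqref{obs}, the law of $F(T'(\bX))$ converges to the uniform law on $[0,1]$. This proves part (b). \qed

\section{Discussion}\label{sec6}

Cyclic shift testing is consistent for all invariant statistics exactly when the common cut cannot be located. For Markov chains, the cut contributes log-likelihood $L$ per subject on average and competes with $m$ other positions, which explains the threshold $nL=\log m$. A maximum of column statistics is seldom attained near the cut, and for column sums the test stays valid however many subjects are observed.

Two questions remain open. For fixed $n$ and non-Markov processes, we have proved only that $\lambda\ll\mu$ is sufficient, and we do not know a checkable condition that is also necessary. We also do not know which local statistics, other than sums, are valid for all $n$. Proposition \ref{prop}(c) shows that some restriction is needed.

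\section{Appendix: Proof of Proposition \ref{prop}}

\noindent{\bf Part (a).} Put $m_k=2^{4^k}$. For each $k\ge1$ and $t\in\Z$, place a \emph{$k$-mark} at $t$ with probability $m_k^{-1/3}$ and a \emph{$k$-reset} at $t$ with probability $m_k^{-2}$, all independently. Let $A_t^k$ be the time since the last $k$-reset at or before $t$. The \emph{level} of $t$ is the largest $k$ with a $k$-mark at $t$, which is almost surely finite. Set $\xi_t=-1$ if there is no mark at $t$, and otherwise
\[
\xi_t=-3^{-k}\Bigl(1+\tfrac12\min\{A_t^k/m_k^3,\,1\}\Bigr),\qquad k\text{ the level of }t.
\]
This bounded process is a shift-equivariant function of an i.i.d.\ sequence, and hence is stationary and ergodic.

Take $m=m_k$. With probability tending to one as $k\to\infty$, the following hold in both rows. No position in $[0,m)$ has level above $k$ or carries a $k$-reset, and $A_0^k+m\le m^3$. In addition, some column $\tau\le m^{5/6}$ has level $k$ in both rows, since the expected number of doubly marked columns in this range is of order $m^{1/6}$.

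Work on this event, and let $a$ be the sum of the two values of $A_0^k$. If position $s$ of row 1 and position $t$ of row 2 both have level $k$, then
\[
X_{1s}+X_{2t}=-3^{-k}\Bigl(2+\frac{a+s+t}{2m^3}\Bigr)\ge-3^{1-k}.
\]
Otherwise $X_{1s}+X_{2t}<-3^{1-k}$. So $X_{1s}+X_{2t}\ge T(\bX)\ge X_{1\tau}+X_{2\tau}$ implies $s+t\le2\tau$. A shift aligns these two positions only if $r_1-r_2\equiv s-t$ modulo $m$. Hence $p\le(4\tau+1)/m\to0$. \qed

\medskip\noindent{\bf Part (b).} Choose $k_1<k_2<\cdots$ with $w(k_{j+1})\le w(k_j)/2$ and $w(k_1)/k_1\le1/4$, and put $a_j=(w(k_j)/k_j)^{1/2}\le1/2$. Let $\xi^j$ be the $\pm1$-valued process in which the residue classes modulo $k_j$ carry independent symmetric stationary Markov chains with one-step correlation $a_j$. It is a stationary Markov chain of order $k_j$, and its lautum information is
\[
-\tfrac12k_j\log(1-a_j^2)\le w(k_j).
\]
Take the $\xi^j$ independent, and let $\xi_t=(\xi_t^j)_{j\ge1}$. Divergences add over independent components. Thus $0<L\le2w(k_1)$ and $\kappa(d)\le\sum_{k_j>d}w(k_j)\le2w(d)$.

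Write $k=k_j$ and $a=a_j$, and take $m=3k$ and $n=n(m)$. Then $nka^2\to\infty$ as $j\to\infty$. With $\zeta$ the root of unity $\exp(2\pi\sqrt{-1}/m)$, put
\[
G_i=\frac1k\sum_{t\in\Z_m}\zeta^tX^j_{it}X^j_{i,t+k},\qquad G=\avg_iG_i.
\]
The statistic $|G|$ is invariant. Under $P$, each $G_i$ is a sum of $k$ independent terms of modulus at most $3/k$, one for each residue class. Its variance is therefore at most $9/k$. The product $X^j_{it}X^j_{i,t+k}$ has mean $a$ for $t<2k$ and mean $a^2$ for $t\ge2k$. Hence
\[
\E G_i=(a^2-a)\avg_{2k\le t<3k}\zeta^t.
\]
The roots in this average lie in an arc of angle $2\pi/3$, so $a/4\le|\E G_i|\le a$. Under $Q$, the $G_i$ are multiplied by independent uniform $m$th roots of unity, and so $\E_Q|G|^2\le(a^2+9/k)/n$. By Chebyshev's inequality, the event $\{|G|>a/8\}$ has probability tending to one under $P$ and to zero under $Q$. \qed

\medskip\noindent{\bf Part (c).} Let the $U_t$ be uniform on $(0,1)$ and the $B_t$ be fair bits, all independent. Put $\xi_t=(U_t,B_t,U_{t+1},B_{t+1})$, so that $\beta(1)=0$. For a column with entries $(u_i,b_i,u_i',b_i')$, define
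\[
h=\max\Bigl\{(1/u_1+u_2)\,1\bigl[\textstyle\sum_ib_i\text{ even}\bigr],\ (1/u_1'+u_2')\,1\bigl[\textstyle\sum_ib_i'\text{ odd}\bigr]\Bigr\}.
\]
With probability tending to one, the largest of the values $1/U_{1t}$, $0\le t\le m$, occurs at some $0<\tau<m$ and exceeds all the others by more than one. Then $T(\bX)=1/U_{1\tau}+U_{2\tau}$. This value is attained in column $\tau$ or $\tau-1$, according to the parity of $\sum_iB_{i\tau}$.

In $\sigma_\bR\bX$, let $t_i$ be the original position of the entry of row $i$ that shares a column with $X_{1\tau}$. The variables $t_2,\dots,t_n$ are independent, uniform, and independent of the data. Put $t_i'=t_i$ if $t_i\ne0$, and $t_i'=m$ otherwise. Outside an event of vanishing probability, $t_2\notin\{0,\tau\}$, and $T(\sigma_\bR\bX)\ge T(\bX)$ exactly when
\[
U_{2t_2}\ge U_{2\tau}\qquad\text{and}\qquad
\Bigl(\textstyle\sum_iB_{it_i}\text{ is even or }\sum_iB_{it_i'}\text{ is odd}\Bigr).
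\]
Given $\tau$ and the $t_i$, these two events are independent, and the first has probability $1/2$. The second is certain if no $t_i$ is zero. Otherwise the two parities are independent and uniform, and it has probability $3/4$. As $n/m\to a$,
\[
\E p\to\tfrac12\bigl(e^{-a}+\tfrac34(1-e^{-a})\bigr)<\tfrac12.
\]
If $\limsup\P(p\le\alpha)\le\alpha$ held for every $\alpha\in(0,1)$, Fatou's lemma would give $\liminf\E p\ge1/2$. This contradiction proves the claim. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112, Amsterdam.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162, 47--70.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

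Cuff, P. (2013). Distributed channel synthesis. \emph{IEEE Trans. Inform. Theory} 59, 7071--7096.

Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13, 691--696.

Han, T. S. and Verd\'u, S. (1993). Approximation theory of output statistics. \emph{IEEE Trans. Inform. Theory} 39, 752--772.

Harris, K. D. (2020). A shift test for independence in generic time series. arXiv:2012.06862.

Jha, A. (2026). Distributional Granger causality: identification, sequential inference, and adaptive testing. arXiv:2606.22230.

Li, L. M. (2006). Some notes on mutual information between past and future. \emph{J. Time Ser. Anal.} 27, 309--322.

Liang, R., Dyson, S., Barber, R. F. and Holz, D. E. (2025). False positive control in time series coincidence detection. arXiv:2512.17372.

Lotwick, H. W. and Silverman, B. W. (1982). Methods for analysing spatial processes of several types of points. \emph{J. R. Stat. Soc. B} 44, 406--413.

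Mrkvi\v cka, T., Dvo\v r\'ak, J., Gonz\'alez, J. A. and Mateu, J. (2021). Revisiting the random shift approach for testing in spatial statistics. \emph{Spatial Statistics} 42, 100430.

Palomar, D. P. and Verd\'u, S. (2008). Lautum information. \emph{IEEE Trans. Inform. Theory} 54, 964--975.

Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.

Walter, V., Nobel, A. B. and Wright, F. A. (2011). DiNAMIC: a method to identify recurrent DNA copy number aberrations in tumors. \emph{Bioinformatics} 27, 678--685.

Walter, V., Wright, F. A. and Nobel, A. B. (2015). Consistent testing for recurrent genomic aberrations. \emph{Biometrika} 102, 783--796. Numbered results are cited from arXiv:1403.1876.

Yuan, A. E. and Shou, W. (2024). A rigorous and versatile statistical test for correlations between stationary time series. \emph{PLoS Biology} 22, e3002758.

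\endgroup
\end{document}
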